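\documentclass[12pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title{On groups definable in the differential field of transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dcl}{\mathrm{dcl}}
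\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
We show that a group definable in the differential field $\T$ of transseries
has a definable linear representation with nilpotent kernel, and a definable
subgroup of full dimension which embeds definably in an algebraic group. We
classify the definably simple groups, and we prove that the only infinite
definable fields are $\R$, $\mathbb C$, $\T$ and $\T[i]$. The corresponding
statements hold in every maximal Hardy field.
\end{abstract}

\section*{Introduction}

A basic question about a field with extra structure is whether its definable
groups can be traced back to algebraic groups. For differentially closed fields,
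Pillay \cite{Pil97} showed that every definable group embeds definably in an
algebraic group. Pillay, Point and Rideau-Kikuchi \cite{PPR} extended this to
geometric fields with generic derivations: there, a definable group embeds in a
group interpretable without the derivations. The finite-dimensional case had
been treated in \cite{PPP}.

These proofs depend on the derivations being generic. Genericity makes the model
theoretic algebraic closure of a differential subfield field theoretic, so that
a definable group law is an algebraic function of finitely many derivatives. The
derivations of asymptotic analysis are far from generic, since they interact
with the ordering and the valuation. Our aim is to understand definable groups
in the central example, the differential field $\T$ of logarithmic-exponential
transseries.

The field $\T$ is real closed, its constant field is $\R$, and its natural
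valuation is definable. Aschenbrenner, van den Dries and van der Hoeven
\cite{ADH} axiomatized its theory and proved quantifier elimination. Other models
of this theory are the maximal Hardy fields \cite{ADH-Hardy} and the surreal
numbers with the Berarducci--Mantova derivation \cite{ADH-No}. In these fields,
definable functions are only \emph{differentially} algebraic. For instance, if
$f$ is infinitesimal then $e^f$ is the unique solution of $y'=f'y$ infinitely
close to $1$. Differential transcendence degree gives a dimension on definable
sets, and the sets of dimension zero are the discrete ones \cite{ADH-dim}. They
include the solution sets of all nontrivial algebraic differential equations in
one unknown.

Let $K$ be a differential field elementarily equivalent to $\T$, with constant
field $C_K$. Definable means definable with parameters. Our results are as follows.

\begin{Theorem*}[Theorems \ref{local} and \ref{global}]
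Let $G$ be a group definable in $K$.
\begin{enumerate}
\item Some definable subgroup of $G$, of the same dimension as $G$, embeds
definably in the group of $K$-points of an algebraic group.
\item There is a definable homomorphism $G\to\GL_n(K)$ with nilpotent kernel.
\end{enumerate}
\end{Theorem*}

For a simple real Lie algebra $\fh$, fix a form over the real algebraic numbers.
For a real closed field $R$, let $S_\fh(R)$ be the semialgebraically connected
component of $\Aut(\fh\otimes R)$. A group is \emph{definably simple} if it is
not abelian and has no proper nontrivial definable normal subgroup.

\begin{Theorem*}[Theorems \ref{simple} and \ref{fields}]
Up to definable isomorphism:
\begin{enumerate}
\item the infinite definably simple groups definable in $K$ are the groups
$S_\fh(C_K)$, and the groups $S_\fh(K)$ with $\fh$ not compact;
\item the infinite fields definable in $K$ are $C_K$, $C_K[i]$, $K$ and $K[i]$.
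\end{enumerate}
\end{Theorem*}

To our knowledge, even the list of definable fields was not known. We do not
decide whether the whole of $G$ always embeds in a semialgebraic group, and we
do not treat interpretable groups.

The embedding theorem is modelled on the theorem of Hrushovski and Pillay
\cite{HP} on local fields. We run Hrushovski's group configuration argument
(see \cite{Bou} and \cite[Chapter~5]{Pil96}) with differentially algebraic
closure in place of algebraic closure, and then pass to infinitesimal
neighbourhoods in the manner of Ma\v r\'\i kov\'a \cite{Mar}. Adjoint
representations were used to classify fields and simple groups in o-minimal
structures in \cite{OPP,PPS00}, and simple groups in henselian fields in
\cite{GHM}. Two new difficulties arise here. The tangent space is a vector space
over a skew field of pseudodifferential operators, and so has infinite dimension
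over $K$. It also fails to detect discrete groups, which can be infinite and
simple. We deal with the first by finding an invariant lattice, and with the
second by a chain condition on centralizers and Lie theory over the constants.

\section{Transseries}

Fix a sufficiently saturated and homogeneous $M\succcurlyeq K$, with constant
field $C$. Each of our theorems asserts the existence of parameters with some
first order property, and definable simplicity is preserved by elementary
extensions. So it suffices to prove them in $M$. We also fix an
$|M|^+$-saturated $M'\succcurlyeq M$ and an $|M|^+$-saturated and homogeneous
differentially closed field $\cU\supseteq M$. The letter $A$ denotes a small
differential subfield of $M$, and $A\gen{a}$ is the differential field generated
by $A$ and $a$. Tuples are finite and lie in $M$ unless we say otherwise. We
write $f\preceq g$ if $|f|\leq c|g|$ for some $c\in C$.

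\begin{Fact}[{\cite[Sections 16.4 and 16.6]{ADH}}]
\label{basic}
\begin{enumerate}
\item A definable subset of $M^n$ has empty interior if and only if some nonzero
differential polynomial vanishes on it.
\item Every $A$ is contained in an elementary substructure of $M$ which is
differentially algebraic over $A$ (a Newton--Liouville closure).
\item $M$ has NIP, and every definable subset of $C^n$ is semialgebraic over $C$.
\end{enumerate}
\end{Fact}

Let $\cl(B)$ be the set of elements of $M$ differentially algebraic over $B$, and
let $\dim(a/B)$ be the differential transcendence degree. Unless qualified, the
word \emph{independent} refers to this pregeometry. We write $a\sim_B b$ if
$\cl(Ba)=\cl(Bb)$. By Fact~\ref{basic}, we have $\acl(A)\subseteq\cl(A)$, and an
$A$-definable set with empty interior contains no tuple whose coordinates are
independent over $A$. Applying this to a set minus its interior, we get:
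\begin{itemize}
\item[$(*)$] if the coordinates of $u$ are independent over $A$, then every
$A$-definable set containing $u$ is a neighbourhood of $u$.
\end{itemize}
Conversely, by saturation, every nonempty open set contains such a tuple. For a
nonempty $A$-definable $X$, let $\dim X=\max_{a\in X}\dim(a/A)$, and call
$a\in X$ \emph{generic} over $A$ if it attains the maximum. Then $\dim X$ is the
largest $d$ such that some coordinate projection of $X$ to $M^d$ has interior.
It is definable in families, additive in fibrations, and equal to the
differential dimension of the Kolchin closure of $X$ in $\cU$.

A definable set $X$ is \emph{co-analyzable in $0$ steps} if it is finite. It is
\emph{co-analyzable in $r+1$ steps} if $X=\bigcup_{c\in C}X_c$ for a definable
family of sets $X_c$ co-analyzable in $r$ steps.

\begin{Fact}[{\cite{ADH-dim}}]
\label{discrete}
A nonempty definable set has dimension $0$ if and only if it is discrete, if and
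only if it is co-analyzable in $r$ steps for some $r$.
\end{Fact}

For $a^*$ in $M'$, write $a^*\approx a$ if $|a^*-a|$ is smaller than every
positive element of $M$. With $A$ understood, let $\mu(a)$ be the set of
realizations $a^*\approx a$ of $\tp(a/A)$ in $M'$.

\begin{Lemma}
\label{nbhd}
Let $a=(u,w)$, where the coordinates of $u$ are independent over $A$ and
$w\in\cl(Au)$. Let $V\ni a$ be $A$-definable with discrete fiber $V_u$. Then
$\mu(a)=\{a^*\in V(M'):a^*\approx a\}$, and the projection
$\mu(a)\to\{u^*:u^*\approx u\}$ is a bijection whose inverse is the restriction
of an $M$-definable map.
\end{Lemma}

\begin{proof}
Let $B$ be an open box with $B\cap V_u=\{w\}$ whose endpoints $e$ are independent
over $Aa$. Such boxes form a basis of neighbourhoods of $w$, and the coordinates
of $u$ remain independent over $Ae$. Let $X\ni a$ be $A$-definable. By $(*)$,
for every $u^*\approx u$ the set $B\cap V_{u^*}$ has exactly one element $w^*$,
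and $(u^*,w^*)\in X(M')$. The point $w^*$ does not change when $B$ shrinks, so
$w^*\approx w$. As $X$ is arbitrary, $(u^*,w^*)\in\mu(a)$.
\end{proof}

One can always take for $V$ the set of $M$-points of the Kolchin locus of $a$
over $A$. Using the same $u$ for $a$ and $(a,b)$ in the first case, and a product
of two sets $V$ in the second, we obtain:

\begin{Corollary}
\label{mu}
\begin{enumerate}
\item If $b\in\cl(Aa)$, the projection $\mu(a,b)\to\mu(a)$ is a bijection whose
inverse is the restriction of an $M$-definable map.
\item If $a$ and $b$ are independent over $A$, then $\mu(a,b)=\mu(a)\times\mu(b)$.
\end{enumerate}
\end{Corollary}

We now turn to discrete sets. Call a set \emph{internal} if it is the image of a
semialgebraic subset of some $C^n$ under a definable map. By Fact~\ref{basic}.3
and semialgebraic choice, an internal set $Y$ is in definable bijection with a
semialgebraic set over $C$, and definable maps between internal sets are
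semialgebraic. So $Y$ has a well-defined semialgebraic dimension $\dim_CY$.

\begin{Definition}
The rank $\rk(X)$ of a nonempty discrete $A$-definable set $X$ is the supremum of
the $n$ for which there are $a\in X$ and tuples $b_1,\dots,b_n\in\dcl(Aa)$ with
$b_i\notin\acl(Ab_{<i})$ for all $i$.
\end{Definition}

This does not depend on $A$. Indeed, given $A'\supseteq A$, we can move
$b_1,\dots,b_n$ one after the other, keeping their type over $A$, so that the
condition holds over $A'$; and a witness over $A'$ yields a witness over $A$ if
we allow the $b_i$ to be definable with further parameters. To avoid any
ambiguity, we agree that in the definition $A$ ranges over \emph{all} small
fields over which $X$ is defined. The preceding remark shows that a witness can
then be found over any sufficiently large such field. Rank is monotone and
invariant under definable bijections, and it vanishes exactly on finite sets.

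\begin{Lemma}
\label{rank}
\begin{enumerate}
\item Rank is finite, and bounded in any definable family of discrete sets.
\item If $f:X\to Y$ is a definable surjection of discrete sets with infinite
fibers, then $\rk(X)>\rk(Y)$.
\item An infinite discrete definable set $X$ has an infinite internal subset, and
$\dim_CY\leq\rk(X)$ for every internal $Y\subseteq X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
First note that if $c\in C$ and $b\in\acl(Bc)\setminus\acl(B)$, then
$c\in\acl(Bb)$. Indeed, as $M$ is ordered, $b=f(c)$ for a $B$-definable function
$f$ on $C$. The equivalence relation $f(x)=f(y)$ is semialgebraic, so $f$ has
only finitely many infinite fibers, and the fiber over $b$ is not one of them.

We show by induction that $\rk(X)\leq r$ if $X$ is co-analyzable in $r$ steps.
Let $a,b_1,\dots,b_n$ be as in the definition, with the family $(X_c)_c$ defined
over $A$, and choose $c$ with $a\in X_c$. If $b_i\in\acl(Acb_{<i})$, then
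$c\in\acl(Ab_{\leq i})\setminus\acl(Ab_{<i})$. This happens for at most one $i$.
Dropping that $b_i$ gives $n-1\leq\rk(X_c)\leq r-1$.

In an $A$-definable family, the parameters for which the set is co-analyzable in
$r$ steps form a union of $A$-definable sets, by induction on $r$ and compactness.
Item 1 now follows from Fact~\ref{discrete} and compactness.

For item 2, let $a,b_1,\dots,b_n$ witness the rank of $Y$, with $f$ defined over
$A$, and append to the $b_i$ a point of $f^{-1}(a)$ outside $\acl(Aa)$.

For item 3, take an infinite definable subset of $X$ co-analyzable in as few steps
as possible. The corresponding sets $X_c$ are finite, hence of bounded size.
Listing their elements in lexicographic order covers the subset by finitely many
internal sets, one of which is infinite. The inequality is witnessed by the
coordinates of a suitable point in a cell of $Y$ of maximal dimension.
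\end{proof}

\section{Generic points}

In this section $G$ is an $A$-definable group of dimension $d>0$. From its
generic points we construct first a differential algebraic group, and then a
linear representation.

Let $E\subseteq M$ be a differential subfield. The \emph{code} of $u$ over $E$ is
a canonical parameter $e$, in the sense of $\cU$, of the Kolchin locus of $u$ over
$E$. It is a tuple from $E$, and $\dim(u/e)=\dim(u/E)$. Moreover $e$ is definable
in $\cU$ from finitely many realizations of $\tp_\cU(u/E)$ which are forking
independent over $E$: take a long enough Morley sequence in each of the finitely
many components of the locus.

\begin{Lemma}
\label{indep}
Let $k=\cl(k)\subseteq E\subseteq M$ be differential fields. If
$\dim(u/E)=\dim(u/k)$, then the code of $u$ over $E$ lies in $k$. In particular
$u$ is forking independent from $E$ over $k$ in $\cU$.
\end{Lemma}

\begin{proof}
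Let $\bar u=(u_1,\dots,u_n)$ be realizations as above. Then
$\dim(\bar u/E)=n\dim(u/k)\geq\dim(\bar u/k)$, so $\bar u$ is independent from $E$
over $k$. The code lies in both $E$ and $k\gen{\bar u}$. Hence it is
differentially algebraic over $k$, and it lies in $M$.
\end{proof}

\begin{Lemma}
\label{triangle}
Let $y\in\cl(AP)\cap\cl(AQ)$, where the tuples $P$ and $Q$ are independent over
$Ay$. Let $y^*$ be the code of $y$ over $E=A\gen{P,Q}$. Then $y^*\in E$ and
$y^*\sim_Ay$. If $\gamma,t$ are tuples from $E$ and $t\in A\gen{\gamma,y}$, then
$t\in A\gen{\gamma,y^*}$.
\end{Lemma}

\begin{proof}
Every realization of $\tp_\cU(y/E)$ is differentially algebraic over both $AP$ and
$AQ$, hence over $Ay$. So $y^*\in\cl(Ay)$. Conversely
$\dim(y/y^*)=\dim(y/E)=0$. Finally, write $t=f(\gamma,y)$ with $f$ differential
rational over $A$. Then $t$ is the constant value of $f(\gamma,\cdot)$ on a dense
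open subset of the locus coded by $y^*$. So $t$ is fixed by every automorphism of
$\cU$ fixing $A$, $\gamma$ and $y^*$.
\end{proof}

\begin{Proposition}
\label{config}
After enlarging $A$, there are an algebraic group $\bH$ and a connected Kolchin
closed subgroup $H\leq\bH$, both over $A$, independent generics $a,b\in G$, and
$a',b'\in H(M)$ which are Kolchin generic in $H$ over $A$, such that
\[a\sim_Aa',\qquad b\sim_Ab',\qquad ab\sim_Aa'b'.\]
\end{Proposition}

\begin{proof}
We begin by replacing a generic translation with a birational map.

\begin{Claim}
After enlarging $A$, there are independent generics $g,y\in G$ and tuples
$\gamma\sim_Ag$, $\eta\sim_Ay$ and $\xi\sim_Agy$ such that
$A\gen{\gamma,\eta}=A\gen{\gamma,\xi}$.
\end{Claim}

Let $g,h,y,c$ be independent generics. Put $\tilde g=(g,gc^{-1})$,
$\tilde h=(h,hc^{-1})$ and $\tilde y=(y,cy)$. Lemma~\ref{triangle} applies to $gy$
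with $P=(g,y)$ and $Q=(gc^{-1},cy)$. It gives $x^*\sim_Agy$ with
$x^*\in A\gen{\tilde g,\tilde y}$. In the same way we get $z^*\sim_Ahy$ with
$z^*\in A\gen{\tilde h,\tilde y}$. Add $c$ to $A$, so that $\tilde g\sim_Ag$,
$\tilde h\sim_Ah$ and $\tilde y\sim_Ay$. Put $\gamma=(\tilde g,\tilde h)$ and
$\xi=(x^*,z^*)$. Now apply Lemma~\ref{triangle} to $\tilde y$ with
$P=(\tilde g,x^*)$ and $Q=(\tilde h,z^*)$. We get $\eta\sim_Ay$ with
$\eta\in A\gen{\gamma,\xi}$ and $\xi\in A\gen{\gamma,\eta}$. Finally add
$hg^{-1}$ to $A$. Then $\gamma\sim_Ag$ and $\xi\sim_Agy$, while $g$ and $y$ are
still independent generics. This proves the claim.

Let $k=\cl(A)$. It is relatively algebraically closed in $M$, so tuples from $M$
have stationary types over $k$ in $\cU$. By Lemma~\ref{indep}, tuples from $M$
which are independent over $k$ are forking independent over $k$ in $\cU$. Add to
$A$ the code of $(\gamma,\xi,\eta)$ over $k$; this does not change $k$. Choose
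conjugates $(g_i,\gamma_i,\xi_i)$ of $(g,\gamma,\xi)$ under $\Aut(M/Ay\eta)$, for
$i=1,2,3$, with $y,g_1,g_2,g_3$ independent. These automorphisms preserve $k$ and
fix the code, so the triples $(\gamma_i,\xi_i,\eta)$ have the same type over $k$
in $\cU$.

Each of $\eta$ and $\xi_i$ is independent from $\gamma_i$. By the claim,
$\xi_i=f_{\gamma_i}(\eta)$, where $f_{\gamma_i}$ is a differential birational map,
uniformly defined over $k\gen{\gamma_i}$, from the locus of $\eta$ over $k$ to that
of $\xi$. For $i\neq j$, put
\[s_{ij}=g_ig_j^{-1},\qquad \sigma_{ij}=f_{\gamma_i}\circ f_{\gamma_j}^{-1}.\]
We identify $\sigma_{ij}$ with a canonical parameter for the closure of its graph.
It lies in $k\gen{\gamma_i,\gamma_j}\subseteq M$. Since $\xi_j$ is independent from
$E=\cl(kg_ig_j)$, this graph is the locus of $(\xi_j,\xi_i)$ over $E$. The pair
$(\xi_j,\xi_i)$ has dimension $d$ over $E$, and also over $\cl(ks_{ij})$. By
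Lemma~\ref{indep}, $\sigma_{ij}\in\cl(ks_{ij})$. On the other hand
\[2d=\dim(\xi_j,\xi_i/k)\leq\dim(\sigma_{ij}/k)+d.\]
Hence $\sigma_{ij}\sim_ks_{ij}$.

All the $\sigma_{ij}$ have the same stationary type $p$ over $k$ in $\cU$, and
$\sigma_{ji}=\sigma_{ij}^{-1}$. The maps $\sigma_{12}$, $\sigma_{23}$ and
$\sigma_{13}=\sigma_{12}\sigma_{23}$ are pairwise independent, because the
corresponding $s_{ij}$ are. Thus composition is a generically given group law on
$p$. By Hrushovski's version of Weil's theorem \cite[Theorem~5.23]{Poi} and
$\omega$-stability, there is a connected group $H$ definable in $\cU$ over $k$, and
a $k$-definable bijection from $p$ to the generic type of $H$ which respects
generic products. By \cite{Pil97}, in the form with parameters given by
\cite[Theorem~3.6]{PPR} for the theory of algebraically closed fields, $H$ embeds
over $k$ in an algebraic group $\bH$ over $k$.

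Take $a=s_{12}$ and $b=s_{23}$, and let $a',b'\in H$ be the images of
$\sigma_{12},\sigma_{23}$. They lie in $M$, since $M$ is definably closed in $\cU$.
It remains to add to $A$ the finitely many parameters from $k$ that were used.
\end{proof}

We now construct the adjoint representation. Write $g^G$ for the conjugacy class
of $g$.

\begin{Proposition}
\label{adjoint}
There is a definable homomorphism $G\to\GL_n(M)$ whose kernel is the set of $g$
such that $g^G$ is discrete.
\end{Proposition}

\begin{proof}
Let $\cD$ be the skew field of fractions of $M[\partial]$. Following Johnson
\cite{Joh}, we regard the K\"ahler differentials $\Omega_{M/A}$ as a left
$M[\partial]$-module, with $\partial(f\,\mathrm dg)=f'\,\mathrm dg+f\,\mathrm dg'$.
Put $\Omega=\cD\otimes_{M[\partial]}\Omega_{M/A}$. Elements of $M$ are independent
over $A$ if and only if their differentials are $\cD$-linearly independent. So the
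subspace $\Omega(a)$ spanned by the differentials of the coordinates of $a$ has
dimension $\dim(a/A)$, and $\Omega(b)\subseteq\Omega(a)$ if and only if
$b\in\cl(Aa)$.

If $x,y\in G$ are generic over $Ac$ and $x\sim_{Ac}y$, then
$\Omega(x)\oplus\Omega(c)=\Omega(y)\oplus\Omega(c)$. Congruence modulo $\Omega(c)$
is then an isomorphism $\Omega(x)\to\Omega(y)$. It is unchanged if $c$ is enlarged
keeping $x$ generic. We use two instances:
\begin{itemize}
\item $\lambda_{x,y}:\Omega(x)\to\Omega(y)$, for independent generics $x,y$ and
$c=yx^{-1}$;
\item $\pi_{x,g}:\Omega(x)\to\Omega(xg)$, for $x$ generic over $Ag$ and $c=g$.
\end{itemize}
Clearly $\lambda_{y,x}=\lambda_{x,y}^{-1}$. If $x,y,z$ are independent generics over
$Agh$, then
\begin{equation}
\label{cocycle}
\lambda_{y,z}\lambda_{x,y}=\lambda_{x,z},\qquad
\pi_{y,g}\lambda_{x,y}=\lambda_{xg,yg}\pi_{x,g},\qquad
\pi_{xg,h}\pi_{x,g}=\pi_{x,gh}.
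\end{equation}
Indeed, both sides are congruence modulo $\Omega(c)$, where $c$ is
$(yx^{-1},zy^{-1})$, $(yx^{-1},g)$ and $(g,h)$ respectively.

Fix a generic $o\in G$. For $g\in G$, choose $x$ generic over $Aog$ and put
\[T_g=\lambda_{xg,o}\,\pi_{x,g}\,\lambda_{o,x}\in\GL(\Omega(o)).\]
By (\ref{cocycle}), two independent choices of $x$ give the same map, and hence so
do any two choices. Again by (\ref{cocycle}), $T_hT_g=T_{gh}$.

\begin{Claim}
$T_g=1$ if and only if $g^G$ is discrete.
\end{Claim}

Replacing $o$ by an independent generic conjugates $T_g$, so we may assume that
$o$ is generic over $Ag$. Then the sum $\Omega(o)+\Omega(xg)+\Omega(g)$ is direct.
By definition and a count of dimensions,
\begin{align*}
\Omega(xgo^{-1})+\Omega(g)&=\{\omega-\lambda_{o,xg}\omega:\omega\in\Omega(o)\}+\Omega(g),\\
\Omega(xo^{-1})+\Omega(g)&=\{\omega-\pi_{x,g}\lambda_{o,x}\omega:\omega\in\Omega(o)\}+\Omega(g).
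\end{align*}
So $T_g=1$ if and only if $xgo^{-1}\sim_{Ag}xo^{-1}$, that is, if and only if
$xgx^{-1}\in\cl(Ag,xo^{-1})$. Since $x$ and $xo^{-1}$ are independent over $Ag$,
this says that $xgx^{-1}\in\cl(Ag)$. The fibers of $x\mapsto xgx^{-1}$ all have the
same dimension, so $xgx^{-1}$ is generic in $g^G$ over $Ag$. The claim follows.

Choose a basis of $\Omega(o)$ among the differentials of the coordinates of $o$. We
represent elements of $\cD$ as fractions $L_1^{-1}L_2$ with $L_1,L_2\in M[\partial]$.

\begin{Claim}
For some $r$, the entries of every $T_g$ are fractions of operators of order at
most $r$, and the matrix of $T_g$ depends definably on $g$.
\end{Claim}

Call a condition \emph{ind-definable} if it is a disjunction of formulas over $Ao$.
A relation $\sum_iP_i\,\mathrm da_i=0$ in $\Omega$ is ind-definable in $a$ and in
the fractions $P_i$. Indeed, it holds if and only if some nonzero left multiple of
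it is an $M$-linear relation among the $\mathrm da_i^{(j)}$ which holds in
$\Omega_{M/A}$. Such relations are the linear combinations of the gradients of
polynomials over $A$ vanishing at the $a_i^{(j)}$.

Now $T_g\omega=\omega'$ if and only if, for some $x$ generic over all the data,
there are $\omega_1\in\Omega(x)$ and $\omega_2\in\Omega(xg)$ with
\[\omega-\omega_1\in\Omega(xo^{-1}),\qquad\omega_1-\omega_2\in\Omega(g),\qquad
\omega_2-\omega'\in\Omega(xgo^{-1}).\]
For any formula, having a generic solution $x\in G$ is a definable condition on the
parameters. So the graph of $g\mapsto T_g$ is ind-definable. By compactness,
finitely many formulas account for all $g\in G$, and the claim follows.

It remains to extract a representation of finite dimension over $M$. Embed $\cD$ in
$M((\partial^{-1}))$, and let $\cO\subseteq\cD$ be the ring of elements of order at
most $0$. Let $\Lambda_j\subseteq\Omega(o)$ be the left $\cO$-module of vectors whose
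coordinates have order at most $j$. Put
\[\Lambda=\sum_{g\in G}T_g\Lambda_0,\qquad\Lambda'=\partial^{-2r-1}\Lambda.\]
Both are $\cO$-modules, since $\cO\partial=\partial\cO$, and both are invariant under
the $T_g$. We have $\Lambda_0\subseteq\Lambda\subseteq\Lambda_r$ and
$\Lambda_{-2r-1}\subseteq\Lambda'\subseteq\Lambda_{-r-1}$. So $\Lambda/\Lambda'$ is a
finite-dimensional $M$-vector space, on which $g\mapsto T_{g^{-1}}$ is a linear action
of $G$. This action is definable, since it involves only finitely many coefficients of
the expansions of the entries. If $T_g$ acts trivially, then the entries of $T_g-1$
have order at most $-r-1$. But a nonzero entry of $T_g-1$ has order at least $-r$.
Hence $T_g=1$.
\end{proof}

\section{Groups}

We can now prove the embedding theorem. The set of $M$-points of an algebraic group
lies in an affine open subset, as $M$ is real closed, and we give it the order
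topology.

\begin{Theorem}
\label{local}
Let $G$ be a group definable in $K$. There are a Kolchin closed subgroup $H$ of an
algebraic group over $K$, and a definable subgroup $G_0\leq G$ with
$\dim G_0=\dim G$, such that $G_0$ is definably isomorphic to an open subgroup of
$H(K)$.
\end{Theorem}

\begin{proof}
We work in $M$, and may assume that $d=\dim G>0$. Take the data given by
Proposition~\ref{config}. By Corollary~\ref{mu}.1, the sets $\mu(a',a)$, $\mu(b',b)$
and $\mu(a'b',ab)$ are the graphs of bijections
\[\alpha:\mu(a')\to\mu(a),\qquad\beta:\mu(b')\to\mu(b),\qquad\gamma:\mu(a'b')\to\mu(ab),\]
which are restrictions of $M$-definable maps. By both parts of Corollary~\ref{mu},
every element of $\mu(a',a)\times\mu(b',b)$ extends to an element of
$\mu(a',a,b',b,a'b',ab)$. Hence
\[\gamma(xy)=\alpha(x)\beta(y)\qquad\text{for all }x\in\mu(a'),\ y\in\mu(b').\]
Let $\nu$ be the group of $n\in H(M')$ with $n\approx1$. By Lemma~\ref{nbhd},
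$\mu(a')=a'\nu$ and $\mu(b')=\nu b'$. Define an injection $\theta:\nu\to G(M')$ by
$\theta(n)=a^{-1}\gamma(a'nb')b^{-1}$. Taking $y=b'$, and then $x=a'$, in the
identity above gives $\alpha(a'n)=a\theta(n)$ and $\beta(nb')=\theta(n)b$. The
identity then says that $\theta$ is a homomorphism.

By compactness, there is a definable neighbourhood $W$ of $1$ in $\bH(M)$ such that
the formula for $\theta$ defines an injective and multiplicative map
$W\cap H(M)\to G$. We may shrink $W$ to a subgroup. Indeed, in a Nash chart at $1$,
the product is $x+y+O(|x||y|)$ and the inverse is $-x+O(|x|^2)$, so
$\{x:|x|\preceq\epsilon\}$ is a subgroup for all sufficiently small $\epsilon>0$.
Finally $a'W\cap H(M)$ is a neighbourhood of $a'$ in $H(M)$, so it has dimension $d$
by Lemma~\ref{nbhd}. Take $G_0=\theta(W\cap H(M))$.
\end{proof}

For the global theorem we must understand the kernel in Proposition~\ref{adjoint}.

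\begin{Lemma}
\label{centralizer}
Let $G$ be a definable group all of whose conjugacy classes are discrete. Then $Z(G)$
is the centralizer of a finite tuple. In particular, $G/Z(G)$ is definably isomorphic
to a discrete definable group.
\end{Lemma}

\begin{proof}
For a tuple $\bar x$ from $G$, the space $G/C_G(\bar x)$ is in definable bijection
with the orbit $\bar x^G$, which is discrete. By NIP and the Baldwin--Saxl lemma
\cite{BS}, there is an $m$ such that the centralizer of any finite tuple is the
centralizer of a subtuple of length at most $m$. So $\rk(\bar x^G)$ is bounded, by
Lemma~\ref{rank}.1. Choose $\bar x$ for which it is maximal.

For $y\in G$, the fibers of $(\bar x,y)^G\to\bar x^G$ are in bijection with
$C_G(\bar x)/C_G(\bar x,y)$. They are finite by Lemma~\ref{rank}.2. By compactness,
their size is bounded by some $t$ independent of $y$. Hence $C_G(\bar x,\bar y)$ has
index at most $t^m$ in $C_G(\bar x)$ for every tuple $\bar y$. When this index is
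maximal, $C_G(\bar x,\bar y)=Z(G)$.
\end{proof}

A discrete group need not be internal. It nevertheless has a tangent space over the
constants.

\begin{Lemma}
\label{Lie}
Let $D$ be an infinite discrete definable group. There are an infinite internal set
$U\subseteq D$ and a homomorphism $\phi\mapsto\mathrm d\phi$ from the group of
definable automorphisms of $D$ to some $\GL_e(C)$, with the following properties.
\begin{enumerate}
\item It is definable on every definable family of automorphisms.
\item $\mathrm d\phi=1$ if and only if $\phi$ fixes $U$ pointwise.
\item $D_1=C_D(U)$ is invariant under all definable automorphisms of $D$. If $D_1$ is
infinite, so is $Z(D_1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{rank}.3, there is an internal $Y\subseteq D$ with $e=\dim_CY\geq1$
maximal. Finite unions, products and inverses of internal subsets of $D$ are
internal. So for every internal $Y'\supseteq Y$ in $D$, the subgroup $\gen{Y'}$ is a
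locally semialgebraic (that is, $\bigvee$-definable) group over $C$, of dimension
$e$. Such a group is a $C^1$ group with semialgebraic charts, by the construction of
\cite{Pil88} and \cite[Section~2]{PS}, carried out with $C^1$ maps as in \cite{OPP}.
Locally semialgebraic homomorphisms are $C^1$, because they are $C^1$ at a generic
point. For the same reason the inclusion $\gen Y\to\gen{Y'}$ is a local
diffeomorphism.

Let $U$ be a semialgebraically connected chart around $1$ in $\gen Y$. A definable
automorphism $\phi$ maps $\gen Y$ into $\gen{Y\cup\phi(Y)}$, so it maps a
neighbourhood of $1$ in $U$ into $U$. Let $\mathrm d\phi$ be its Jacobian matrix at
$1$. This is multiplicative and satisfies item 1. If $\mathrm d\phi=1$, then the map
$\psi(x)=\phi(x)x^{-1}$ has derivative zero at $1$. It has derivative zero everywhere,
since $\psi(xy)=\phi(x)\psi(y)x^{-1}$. So it is constant on $U$, which gives item 2.

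By item 2, $D_1$ consists of the elements whose inner automorphism has trivial
Jacobian, so it is invariant. Suppose it is infinite, and let $Y_1\subseteq D_1$ be
infinite and internal. The multiplication map $Y_1\times U\to D$ has internal image,
of dimension at most $e$, so it has an infinite fiber. Hence
$Y_1^{-1}Y_1\cap UU^{-1}$ is infinite. This set is contained in $Z(D_1)$.
\end{proof}

\begin{Lemma}
\label{induction}
Let a definable group $G$ act definably by automorphisms on a discrete definable group
$D$. There are a definable homomorphism $\rho:G\to\GL_n(C)$ and a nilpotent subgroup
$D_0\leq D$ such that, whenever an element of $\ker\rho$ acts as conjugation by
$\delta\in D$, we have $\delta\in D_0$.
\end{Lemma}

\begin{proof}
We use induction on $\rk(D)$. If $D$ is finite, take the permutation representation
and $D_0=Z(D)$. Otherwise, let $\rho_1:G\to\GL_e(C)$ and $D_1$ be given by
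Lemma~\ref{Lie}. By Lemma~\ref{centralizer}, $D_2=D_1/Z(D_1)$ is a discrete definable
group, and $G$ acts on it. Either $D_2$ is finite or $Z(D_1)$ is infinite. In both
cases $\rk(D_2)<\rk(D)$, using Lemma~\ref{rank}.2 in the second. Induction gives a
representation $\rho_2$ and a nilpotent subgroup of $D_2$. The preimage $D_0$ of this
subgroup in $D_1$ is nilpotent. Put $\rho=\rho_1\oplus\rho_2$. If $g\in\ker\rho$ acts
as conjugation by $\delta$, then $\rho_1(g)=1$ gives $\delta\in D_1$, and
$\rho_2(g)=1$ gives $\delta\in D_0$.
\end{proof}

\begin{Theorem}
\label{global}
Every group $G$ definable in $K$ admits a definable homomorphism to some $\GL_n(K)$
with nilpotent kernel.
\end{Theorem}

\begin{proof}
We work in $M$. Let $\rho_0$ be given by Proposition~\ref{adjoint}, or let $\rho_0$ be
trivial if $G$ is discrete. The group $N=\ker\rho_0$ has discrete conjugacy classes.
By Lemma~\ref{centralizer}, $D=N/Z(N)$ is a discrete definable group. Apply
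Lemma~\ref{induction} to the conjugation action of $G$ on $D$, obtaining $\rho$ and
$D_0$. The kernel of $\rho_0\oplus\rho$ is contained in the preimage of $D_0$ in $N$,
which is nilpotent.
\end{proof}

\section{Simple groups and fields}

To identify the simple groups, we need Cassidy's theorem and a lemma on open
subgroups.

\begin{Fact}[{\cite{Cas}}]
\label{Cassidy}
A connected, Kolchin closed and Zariski dense subgroup of a product
$\prod_j\bH_j(\cU)$ of simple adjoint algebraic groups is a product
$\prod_j\Gamma_j$, where each $\Gamma_j$ is either $\bH_j(\cU)$ or conjugate to the
group of constant points of a split form of $\bH_j$.
\end{Fact}

The lemma is a version, for real closed fields, of a theorem of Tits \cite{Pra};
compare also \cite{GHM}.

\begin{Lemma}
\label{unbounded}
Let $R$ be a real closed field and let $G$ be an open subgroup of $S=S_\fh(R)$ whose
matrix entries are unbounded in $R$. Then $G=S$.
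\end{Lemma}

\begin{proof}
We use the structure theory of \cite[Chapters VI and VII]{Kna}. All the objects below
can be chosen over the real algebraic numbers, so their first order properties
transfer from $\R$ to $R$. The hypothesis implies that $\fh$ is not compact. Fix a
Cartan decomposition $S=QEQ$, with $Q$ maximal compact and $E$ the identity component
of a maximal split torus. Fix a $Q$-invariant inner product on $\fh$ for which the
restricted root spaces are orthogonal. For each restricted root $\alpha$, choose a
corresponding homomorphism $\SL_2\to S$, with root subgroups $u_\alpha^\pm(t)$ and
coroot $\alpha^\vee(t)$. Let $\fn_\alpha^+$ and $\fn_\alpha^-$ be the sums of the
positive and of the negative weight spaces of $\alpha^\vee$, and put
\[\Sigma_\alpha(t)=\{\exp(\mathrm{ad}\,X):X\in\fn_\alpha^+\cup\fn_\alpha^-,\ |X|\leq t\}.\]
The subalgebra generated by $\fn_\alpha^\pm$ is a nonzero ideal, so it is $\fh$. Over
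$\R$, the compact symmetric set $\Sigma_\alpha(1)$ therefore generates $S$. By Baire's
theorem one of its powers has interior, so $Q\subseteq\Sigma_\alpha(1)^m$ for some
$m$. This inclusion transfers to $R$.

Let $B=\{s\in S:\|s-1\|<\epsilon\}$ be contained in $G$. It is normalized by $Q$.
Choose $0<\eta<1$ such that, for all $\alpha$, the set $B$ contains
$\Sigma_\alpha(\eta)$ and all $u_\alpha^\pm(t)$ with $|t|\leq\eta$.

Let $r\geq1/\eta$ in $R$. As $G$ is unbounded, it contains some $qaq'$ with
$q,q'\in Q$, $a\in E$ and $\alpha(a)\geq r/\eta^2$ for some root $\alpha$. The group
$G'=q^{-1}Gq$ contains $B$ and $aBa^{-1}$. So it contains $u_\alpha^+(t)$ for
$|t|\leq r/\eta$. For $1/\eta\leq t\leq r/\eta$, it therefore contains
\[w(t)=u_\alpha^+(t)\,u_\alpha^-(-1/t)\,u_\alpha^+(t)\qquad\text{and}\qquad
w(t)w(1/\eta)^{-1}=\alpha^\vee(t\eta).\]
Thus $\alpha^\vee(s)\in G'$ for $1\leq s\leq r$. Conjugating $\Sigma_\alpha(\eta)$ by
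$\alpha^\vee(r)^{\pm1}$ shows that $\Sigma_\alpha(1)\subseteq G'$. Hence
$Q\subseteq G'$, and $G'=G$.

Some root $\alpha$ occurs for arbitrarily large $r$, and then $\alpha^\vee(s)\in G$
for all $s>0$. The group $Q$ contains representatives of the Weyl group, and the
restricted root system is irreducible. So the conjugates of these elements generate a
group containing $E$. Hence $G\supseteq QEQ=S$.
\end{proof}

\begin{Theorem}
\label{simple}
An infinite group definable in $K$ is definably simple if and only if, for some simple
real Lie algebra $\fh$, it is definably isomorphic to $S_\fh(C_K)$, or to $S_\fh(K)$
with $\fh$ not compact.
\end{Theorem}

\begin{proof}
We work in $M$. The groups $S_\fh(C)$ are definably simple by Fact~\ref{basic}.3 and
transfer from $\R$. For $\fh$ not compact, $S_\fh(M)$ is even abstractly simple
\cite[Section~6]{PPS02}.

Conversely, let $G$ be infinite and definably simple. It has trivial centre, so by
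Theorem~\ref{global} it embeds definably in some $\GL_n(M)$. If $G$ is discrete, it
also embeds in $\GL_e(C)$ by Lemma~\ref{Lie}, because $C_G(U)$ is a proper definable
normal subgroup. Put $R=C$ if $G$ is discrete, and $R=M$ otherwise.

Choose a definable embedding $G\leq\bH(R)$, where $\bH$ is a connected linear
algebraic group over $R$ of least possible dimension. Then $G$ is Zariski dense. Every
proper normal algebraic $R$-subgroup of $\bH$ meets $G$ trivially, and so is finite by
minimality. As $\bH$ is not abelian, it is semisimple and almost $R$-simple. After
dividing by the centre, $\bH=\Aut(\fh\otimes R)^\circ$ for a simple real Lie algebra
$\fh$. Here we use transfer and the fact that there are finitely many such algebras in
each dimension. Since $S_\fh(R)$ is normal of finite index in $\bH(R)$, we have
$G\leq S_\fh(R)$.

If $R=C$, then $G$ is semialgebraic and Zariski dense. So it has finite index, and
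$G=S_\fh(C)$.

Suppose that $R=M$. The Kolchin closure $\Gamma$ of $G$ is connected, as $G$ has no
proper definable normal subgroup of finite index. Over $M[i]$, the group $\bH$ is
either simple or a product of two simple factors exchanged by complex conjugation. In
the second case the two projections of $G$ have the same dimension. As $\dim G>0$,
Fact~\ref{Cassidy} gives $\Gamma=\bH(\cU)$ in both cases. So $\dim G$ is the algebraic
dimension of $\bH$. Apply Lemma~\ref{nbhd} to a generic point of $G$, with $V=\bH(M)$.
By compactness, $G$ contains a neighbourhood of this point in $\bH(M)$. Hence $G$ is
open.

By Lemma~\ref{unbounded}, it remains to see that $G$ is unbounded. Suppose that
$\|g\|\leq r$ for all $g\in G$. For sufficiently small $\delta>0$, the set
$G_\delta=\{g\in G:\|g-1\|\preceq\delta\}$ is a proper nontrivial definable subgroup.
The intersection of its conjugates is definable and normal, and it contains
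$G_{\delta/r^2}$. This contradicts definable simplicity.
\end{proof}

\begin{Theorem}
\label{fields}
Every infinite field definable in $K$ is definably isomorphic to $C_K$, $C_K[i]$, $K$
or $K[i]$.
\end{Theorem}

\begin{proof}
We work in $M$. Let $F$ be such a field. Nilpotent normal subgroups of $\SL_3(F)$ are
central, and $\SL_3(F)$ contains a copy of $F\rtimes F^\times$ which meets the centre
trivially. So Theorem~\ref{global} gives a definable embedding
$\rho:F\rtimes F^\times\to\GL_n(M)$.

An infinite abelian group of prime exponent is not linear in characteristic zero, so
$F$ has characteristic zero. For $t\in F$ and $m\geq1$, the matrix $\rho(t)$ is
conjugate to $\rho(mt)=\rho(t)^m$. So its eigenvalues are roots of unity, and a
suitable choice of $m$ shows that they all equal $1$. Thus $\ell(t)=\log\rho(t)$ is a
definable additive injection. Let $W$ be the $M$-span of $\ell(F)$. Conjugation by
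$\lambda\in F^\times$ induces an $M$-linear map $\iota(\lambda)$ on $W$ such that
$\iota(\lambda)\ell(t)=\ell(\lambda t)$. With $\iota(0)=0$, the map $\iota$ is a ring
homomorphism. The maps $\iota(\lambda)$ have a common eigenvector over $M[i]$, and its
eigenvalue is a definable embedding of $F$ in $M[i]$. So we may assume that
$F\subseteq M[i]$.

The field $F\cap C$ is semialgebraic and infinite, so it is $C$. Suppose that $F$ is
discrete. Its finite-dimensional $C$-subspaces are internal, so $[F:C]\leq\rk(F)$ by
Lemma~\ref{rank}.3. Hence $F$ is $C$ or $C[i]$.

Suppose that $\dim F>0$, and let $P\subseteq\cU^2$ be the Kolchin closure of
$\{(z,\bar z):z\in F\}$. It is a subring. Its projections are definable additive
subgroups of $\cU$ of positive differential dimension, so both equal $\cU$. By
Goursat's lemma, $P$ is either $\cU^2$ or the graph of a definable automorphism of
$\cU$. Such an automorphism is the identity: a definable additive map on $\cU$ is a
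linear differential operator, and it has order zero if it is injective. So either
$\dim F=2$, or $F\subseteq M$ and $\dim F=1$. Then $F$ has interior in $M[i]$ or in $M$
respectively, and a subfield with interior is the whole field.
\end{proof}

\end{document}
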